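\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\hd}{h_{\mathrm{dim}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[The range of the dimensional entropy of stable sets]
{The Range of the Dimensional Entropy of Stable Sets\\ and Fibres: a R\'enyi Variational Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Zhang proved that the topological conditional entropy $h^*$ of an amenable group action can be computed from Bowen's dimensional entropy of stable sets, provided that the F\o lner sequence is tempered and grows faster than $\log n$. We determine, for each individual action, what the stable sets give without these hypotheses.
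\begin{enumerate}
\item Among the F\o lner sequences with $\limsup_n(\log n)/|F_n|\le\gamma$, where $0\le\gamma\le\infty$, the largest value is $h^*$ and the smallest is a number $\Lambda^*_\gamma$ given by a variational principle for the R\'enyi entropies of invariant measures. If $h^*<\infty$, the values fill the interval $[\Lambda^*_\gamma,h^*]$. This gives necessary and sufficient conditions on an action for the hypotheses to be superfluous. The same holds for the fibres of a factor map.
\item For every countably infinite amenable group, we describe all the functions $\gamma\mapsto\Lambda^*_\gamma$ that occur for actions with $h^*<\infty$.
\item For $C^{1+\alpha}$ surface diffeomorphisms, the formula of He and Zhang holds along every F\o lner sequence.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Topological conditional entropy, introduced by Misiurewicz \cite{Mis}, measures the complexity of a dynamical system that remains at arbitrarily small scales. By an argument of Bowen \cite{Bow72}, it is carried by sets of points whose orbits stay close forever. Dou, Wang and Zhang \cite{DWZ} extended this to amenable groups. They asked whether these sets may also be measured by Bowen's dimensional entropy \cite{Bow73,ZC}, the dynamical analogue of Hausdorff dimension. He and Zhang \cite{HZ} answered this under two conditions on the F\o lner sequence. They also treated the fibres of factor maps, extending \cite{OZ}.

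\smallskip

In what follows $G$ is a countably infinite discrete amenable group with unity $e_G$, and $\mathfrak F_G$ is the family of its non-empty finite subsets. A \emph{$G$-action} $(X,G)$ is an action by homeomorphisms on a non-empty compact metric space $(X,d)$. A sequence $\F=\{F_n\}_{n\in\N}\subset\mathfrak F_G$ is a \emph{F\o lner sequence} if $|gF_n\setminus F_n|/|F_n|\to0$ for all $g\in G$. It is \emph{tempered} if $|\bigcup_{i<n}F_i^{-1}F_n|\le C|F_n|$ for some $C$ and all $n$. We define its \emph{growth exponent} by
\[
\gamma(\F)=\limsup_{n\to\infty}\frac{\log n}{|F_n|}\in[0,\infty],
\]
so that $\gamma(\F)=0$ is the usual growth condition. The \emph{$\varepsilon$-stable set} of $x$ is
$\Gamma_\varepsilon(x)=\{x'\in X:d(gx,gx')\le\varepsilon\text{ for all }g\in G\}$. For a $G$-action and for a factor map $\pi:(X,G)\to(Y,G)$ we put, respectively,
\[
\hd^*(X,\F)=\lim_{\varepsilon\to0}\sup_{x\in X}\hd(\Gamma_\varepsilon(x),\F),
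\qquad
\hd(\pi,\F)=\sup_{y\in Y}\hd(\pi^{-1}(y),\F).
\]
The main theorem of \cite{HZ} states that
\begin{equation}\label{formula}
\hd^*(X,\F)=h^*(X,G)
\end{equation}
if $\F$ is tempered and $\gamma(\F)=0$. He and Zhang ask whether either hypothesis can be removed, and in particular whether \eqref{formula} holds for every $\F$ \cite[Question 1.4]{HZ}.

We answer this for each action separately, by finding the values that the left-hand side of \eqref{formula} takes as $\F$ varies.

\subsection*{Statements of the main results and strategy}

Let $\pi:(X,G)\to(Y,G)$ be a factor map and let $\mathcal M(X,G)$ be the set of invariant Borel probability measures. For $F\in\mathfrak F_G$ put $d_F(x,x')=\max_{g\in F}d(gx,gx')$, and let $B^F_r(x)$ be the closed $d_F$-ball. If $\mu\in\mathcal M(X,G)$ has disintegration $\{\mu_y\}_{y\in Y}$, we write
\[
p_{F,r}(x)=\mu_{\pi(x)}\bigl(B_r^F(x)\bigr).
\]
For $0<t\le\infty$, the \emph{R\'enyi entropy of order $1+t$ relative to $\pi$} is
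\[
h_{1+t}(\pi)=\sup_{\mu\in\mathcal M(X,G)}\ \sup_{r>0}\ \liminf_F\ -\frac1{|F|}\log\|p_{F,r}\|_{L^t(\mu)}.
\]
The lower limit is taken as $F$ becomes more and more invariant (see Section \ref{prelim}), so no F\o lner sequence is involved. The quantity $h_{1+t}(\pi)$ is non-negative and non-increasing in $t$. Set
\[
\Lambda_\gamma(\pi)=\sup_{0<t<\infty}\Bigl(h_{1+t}(\pi)-\frac\gamma t\Bigr)\quad(0\le\gamma<\infty),
\qquad \Lambda_\infty(\pi)=h_\infty(\pi).
\]
Stable sets are the fibres of a factor map. Indeed,
$Z_\varepsilon=\{(x,x'):x'\in\Gamma_\varepsilon(x)\}$ is a closed invariant subset of $X\times X$, which we equip with the maximum metric. The first projection $\pi_\varepsilon:Z_\varepsilon\to X$ has fibres $\{x\}\times\Gamma_\varepsilon(x)$. Since $Z_\varepsilon$ is monotone in $\varepsilon$, we can define
\[
\Lambda^*_\gamma(X,G)=\lim_{\varepsilon\to0}\Lambda_\gamma(\pi_\varepsilon).
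\]

\begin{theorem}\label{main}
Let $(X,G)$ be a $G$-action, let $\gamma\in[0,\infty]$, and put
\[
\mathcal S_\gamma=\{\hd^*(X,\F):\F\text{ is a F\o lner sequence with }\gamma(\F)\le\gamma\}.
\]
\begin{enumerate}
\item $\max\mathcal S_\gamma=h^*(X,G)$. Moreover, $\hd^*(X,\F)=h^*(X,G)$ for every tempered F\o lner sequence $\F$, whatever its growth.
\item $\min\mathcal S_\gamma=\Lambda^*_\gamma(X,G)$.
\item The finite elements of $\mathcal S_\gamma$ form an interval. In particular, if $h^*(X,G)<\infty$, then
\[
\mathcal S_\gamma=\bigl[\Lambda^*_\gamma(X,G),\,h^*(X,G)\bigr].
\]
\end{enumerate}
\end{theorem}

Consequently, a given action satisfies \eqref{formula} along all F\o lner sequences with $\gamma(\F)=0$ if and only if
\[
h^*(X,G)=\lim_{\varepsilon\to0}\lim_{q\searrow1}h_q(\pi_\varepsilon).
\]
It satisfies \eqref{formula} along all F\o lner sequences if and only if
$h^*(X,G)=\lim_{\varepsilon\to0}h_\infty(\pi_\varepsilon)$. The finiteness assumption in (3) is needed, since $\mathcal S_\gamma$ can equal $\{0,\infty\}$ (Remark \ref{infinite}).

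The corresponding result for fibres extends \cite[Theorem 1.3]{HZ}. When $Y$ is a point, it describes how the dimensional entropy of the whole space depends on $\F$.

\begin{theorem}\label{fibre}
Let $\pi:(X,G)\to(Y,G)$ be a factor map. All assertions of Theorem \ref{main} hold with $\hd^*(X,\F)$, $h^*(X,G)$ and $\Lambda_\gamma^*(X,G)$ replaced by $\hd(\pi,\F)$, $\htop(G,X|\pi)$ and $\Lambda_\gamma(\pi)$, respectively.
\end{theorem}

Next we determine which ranges occur.

\begin{theorem}\label{realize}
Let $0\le b<\infty$ and $\varphi:[0,\infty]\to[0,\infty]$. The following are equivalent.
\begin{enumerate}
\item Some $G$-action satisfies $h^*(X,G)=b$ and $\Lambda^*_\gamma(X,G)=\varphi(\gamma)$ for all $\gamma\in[0,\infty]$.
\item The function $\varphi$ is non-increasing, is bounded by $b$, and is convex on $[0,\infty)$.
\end{enumerate}
In \textup{(1)} the space $X$ may be taken zero-dimensional.
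\end{theorem}

For $\varphi\equiv0$ and $b>0$, the left-hand side of \eqref{formula} takes every value in $[0,b]$ along sequences that satisfy the growth condition. Thus \cite[Question 1.4]{HZ} has a negative answer for every $G$. Taking $\varphi=b$ on $[0,\infty)$ and $\varphi(\infty)=0$ shows that the two criteria following Theorem \ref{main} are different.

In contrast, the answer is positive for a classical family of systems. This family contains $C^r$ examples with $h^*>0$ for every finite $r\ge2$ \cite{DN}.

\begin{theorem}\label{surface}
Let $(X,\Z)$ be generated by a $C^{1+\alpha}$ diffeomorphism of a closed surface, where $\alpha>0$. Then \eqref{formula} holds along every F\o lner sequence of $\Z$.
\end{theorem}

The lower bound in Theorem \ref{main}(2) is a Borel--Cantelli argument. The main work is the converse. From information about invariant measures alone, we must build one F\o lner sequence along which \emph{every} point of \emph{every} fibre is covered economically. This is done in Proposition \ref{cover}. Our F\o lner sets are unions of many small pieces, placed at random in a window whose size is polynomial in theirs. The chance that such a set suits a point is controlled by the empirical measure of the point on the window. The window is small enough to permit a union bound over all points.

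\subsection*{Further comments}

For the whole space, Dou and Zhang \cite{DZ} showed that dimensional and topological entropy agree along tempered sequences, with no growth condition. We deduce part (1) of Theorems \ref{main} and \ref{fibre} from \cite{HZ} by a counting lemma.

That non-tempered sequences can detect rare events goes back to the moving averages of Akcoglu and del Junco \cite{AdJ}. Recently Qu, Liang and Zhang \cite[Proposition 5.1]{QLZ} used this phenomenon in $\Z$ to show that temperedness is needed in a fibre formula for mean dimension. A finite-alphabet version of their example also violates the fibre formula for dimensional entropy. The extensions in Section \ref{sec-real} have the same form as theirs, with free symbols on the support of a base point. What is new here is the exact range for a given system and the classification of these ranges.

The quantities $h_{1+t}(\pi)$ are relative versions of the correlation entropies studied by Takens and Verbitskiy \cite{TV}, except that all sufficiently invariant sets are allowed. The use of invariant measures on $X\times X$ to study $h^*$ is due to Ledrappier \cite{Led}. Feng and Huang \cite{FH} proved a different variational principle for dimensional entropy, which concerns one fixed sequence and measures that need not be invariant. Our random selection adapts the standard probabilistic passage from fractional covers to covers (cf.\ \cite{AS}). Theorem \ref{surface} rests on Katok's construction of horseshoes \cite{Kat,KM}, carried out inside a stable set.

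\subsection*{Two remaining problems}

Our minimizing sequences contain many sets of almost equal size, and they need not be nested. Theorem \ref{surface} uses the fact that ergodic measures of positive entropy on surfaces are hyperbolic. We therefore leave the following open.

\begin{question}
For a given action, what is the infimum of $\hd^*(X,\F)$ over increasing F\o lner sequences?
\end{question}

\begin{question}
Does Theorem \ref{surface} hold for $C^{1+\alpha}$ diffeomorphisms in higher dimensions?
\end{question}

\subsection*{Organization of the paper}

Section \ref{prelim} contains definitions and auxiliary lemmas. Section \ref{sec-main} proves the covering proposition and deduces Theorems \ref{main} and \ref{fibre}. Theorems \ref{realize} and \ref{surface} are proved in Sections \ref{sec-real} and \ref{sec-surf}.

\section{Preliminaries}\label{prelim}

\subsection{Basic facts on amenable groups}

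Fix finite sets $e_G\in K_1\subset K_2\subset\cdots$ with union $G$. Call $F\in\mathfrak F_G$ \emph{$k$-invariant} if $|K_kF\setminus F|\le|F|/k$. A sequence is F\o lner if and only if, for each $k$, its terms are eventually $k$-invariant. A finite disjoint union of right translates of $k$-invariant sets is $k$-invariant. We write
\[
\liminf_F u(F)=\sup_k\,\inf\{u(F):F\text{ is $k$-invariant}\},
\]
and we understand $\lim_F$ in the same way. For $K\in\mathfrak F_G$, let $\partial_KF$ be the set of $g\in G$ such that $Kg$ meets both $F$ and $G\setminus F$. Then $\lim_F|\partial_KF|/|F|=0$ and $\lim_F|F|=\infty$.

\begin{lemma}\label{growth}
Let $\F$ be a F\o lner sequence and $0\le\gamma<\infty$. If $\gamma(\F)\le\gamma$, then $\sum_ne^{-c|F_n|}<\infty$ for all $c>\gamma$. Conversely, if these series converge, then the rearrangement of $\F$ by non-decreasing cardinality is a F\o lner sequence with growth exponent at most $\gamma$.
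\end{lemma}

\begin{proof}
For $\gamma<c'<c$ we have $e^{-c|F_n|}\le n^{-c/c'}$ for large $n$. Conversely, after the rearrangement, $ne^{-c|F_n|}$ is at most the sum of the series.
\end{proof}

\begin{lemma}\label{tempered}
A tempered F\o lner sequence $\F$ with pairwise distinct terms has $\gamma(\F)=0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\frac12)$ and a finite set $K\ni e_G$ with $(1+\log|K|)/|K|\le\eta$. Choose $n_0$ such that $|\partial_KF_i|\le\eta|F_i|$ for $i>n_0$. For $n>n_0$ put $S=\bigcup_{i\le n}F_i$ and $S^\circ=\{g:Kg\subset S\}$. By temperedness, $|S|\le(C+1)|F_n|$.

Select the points of $S$ independently with probability $(\log|K|)/|K|$, and then add each $g\in S^\circ$ for which no point of $Kg$ was selected. The expected size of the resulting set is at most $\eta|S|$. Hence there are $R\subset S$ with $|R|\le\eta|S|$ and points $\sigma(g)\in R\cap Kg$ for $g\in S^\circ$.

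For $n_0<i\le n$, the set $F_i'=\{g\in S^\circ:\sigma(g)\in F_i\}$ is determined by $F_i\cap R$, and $F_i\triangle F_i'\subset S\cap\partial_KF_i$. Thus $F_i$ is determined by a subset of $R$ and a subset of $S$ with at most $\eta|S|$ elements. It follows that
\[
\log(n-n_0)\le\bigl(\eta\log2-\eta\log\eta-(1-\eta)\log(1-\eta)\bigr)(C+1)|F_n|.
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{lemma}\label{partition}
For every $n\in\N$ there is a partition of $G$ into cells with cardinalities in $[n,2n)$ such that the cells meeting both $F$ and $G\setminus F$ have total cardinality $o(|F|)$ as $F$ becomes more and more invariant.
\end{lemma}

\begin{proof}
Take $V\ni e_G$ with $|V|=n$ and a maximal disjoint family of translates $Vc$. Each uncovered point lies in one of the sets $V^{-1}Vc$; attach it to one such $Vc$. Split the resulting finite sets into cells of the required sizes. With $K=(V^{-1}V)^2$, the cell of any $g$ is contained in $Kg$. So the cells in question lie in $\partial_KF$.
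\end{proof}

\subsection{Various entropies of amenable group actions}

Let $\mathcal U,\mathcal V$ range over the finite open covers of $X$. Put $\mathcal U^F=\bigvee_{g\in F}g^{-1}\mathcal U$, and let $N(\mathcal U,Z)$ be the least number of elements of $\mathcal U$ that cover $Z$. The \emph{topological conditional entropy} and the \emph{relative topological entropy} are
\begin{align*}
h^*(X,G)&=\inf_{\mathcal V}\sup_{\mathcal U}\lim_F\frac1{|F|}\log\max_{V\in\mathcal V^F}N(\mathcal U^F,V),\\
\htop(G,X|\pi)&=\sup_{\mathcal U}\lim_F\frac1{|F|}\log\max_{y\in Y}N(\mathcal U^F,\pi^{-1}(y)).
\end{align*}

Call a set \emph{$(F,r)$-small} if its $d_F$-diameter is at most $r$. If $B$ is $(F,r)$-small, then $g^{-1}B$ is $(Fg,r)$-small. The intersection of an $(F,r)$-small set and an $(F',r)$-small set is $(F\cup F',r)$-small. For $Z\subset X$ let
\[
M_\lambda(Z,r,\F)=\lim_{N\to\infty}\inf\sum_ie^{-\lambda|F_{n_i}|},
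\]
where the infimum is over countable covers $\{B_i\}$ of $Z$ in which $B_i$ is $(F_{n_i},r)$-small and $|F_{n_i}|\ge N$. The \emph{dimensional entropy} of $Z$ is
\[
\hd(Z,\F)=\sup_{r>0}\,\inf\{\lambda>0:M_\lambda(Z,r,\F)=0\}.
\]
By the Lebesgue number lemma, this agrees with the definition by open covers in \cite{ZC,HZ}. It is monotone in $Z$, and its value on a countable union is the supremum of its values on the pieces. It does not change if we rearrange $\F$ or delete repeated terms. Since $x'\mapsto(x,x')$ is an isometry for each $d_F$, we have
\begin{equation}\label{reduce}
\hd^*(X,\F)=\lim_{\varepsilon\to0}\hd(\pi_\varepsilon,\F).
\end{equation}

The following mass distribution principle is immediate from the definition.

\begin{lemma}\label{mass}
Let $\omega$ be an outer measure with $\omega(Z)>0$, and let $r>0$. Suppose that, for all large $n$, every $(F_n,r)$-small set $B\subset Z$ satisfies $\omega(B)\le e^{-\lambda|F_n|}$. Then $\hd(Z,\F)\ge\lambda$.
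\end{lemma}

We use the following known results. For the inequalities see \cite[Theorem 2.2 and Proposition 5.1]{DWZ}. The equalities are \cite[Theorems 1.1 and 1.3]{HZ}. As reported there, the second equality was obtained independently by Dou, Wang and Zhou.

\begin{theorem}\label{known}
Every F\o lner sequence $\F$ satisfies $\hd^*(X,\F)\le h^*(X,G)$ and $\hd(\pi,\F)\le\htop(G,X|\pi)$. Both are equalities if $\F$ is tempered and $\gamma(\F)=0$.
\end{theorem}

Such sequences exist, since one can pass to a sufficiently sparse subsequence of any F\o lner sequence.

\section{Proof of Theorems \ref{main} and \ref{fibre}}\label{sec-main}

In this section $\pi:(X,G)\to(Y,G)$ is a factor map and $\gamma\in[0,\infty]$. Note that $\Lambda_\gamma(\pi)\ge0$. We use the conventions $e^\infty=\infty$ and $e^{-\infty}=0$. We begin with the lower bound.

\begin{prop}\label{lower}
If $\gamma(\F)\le\gamma$, then $\hd(\pi,\F)\ge\Lambda_\gamma(\pi)$.
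\end{prop}

\begin{proof}
Let $0<\lambda<\Lambda_\gamma(\pi)$. If $\gamma<\infty$, there are $\mu$, $r$, a finite $t$ and $a>\lambda+\gamma/t$ such that $\|p_{F_n,r}\|_{L^t(\mu)}\le e^{-a|F_n|}$ for large $n$. For these $n$, Markov's inequality gives
\[
\mu\{p_{F_n,r}>e^{-\lambda|F_n|}\}\le e^{-t(a-\lambda)|F_n|},
\]
which is summable by Lemma \ref{growth}. If $\gamma=\infty$, we can choose $\mu$ and $r$ so that the left-hand side vanishes for large $n$.

In both cases there is $n_0$ for which
$E=\{x:p_{F_n,r}(x)\le e^{-\lambda|F_n|}\text{ for all }n\ge n_0\}$ has positive measure. Choose $y$ such that $Z=E\cap\pi^{-1}(y)$ has $\mu_y(Z)>0$. A non-empty $(F_n,r)$-small subset of $Z$ lies in a ball $B_r^{F_n}(x)$ with $x\in Z$. So Lemma \ref{mass}, applied to $\mu_y$, gives $\hd(\pi^{-1}(y),\F)\ge\lambda$.
\end{proof}

The converse rests on the following covering proposition.

\begin{prop}\label{cover}
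Let $\Lambda_\gamma(\pi)<\lambda<\infty$, $r>0$, $\delta\in(0,1)$ and $k\in\N$. For every sufficiently large $m\in\N$ there is a finite family $\mathcal P$ of $k$-invariant sets such that:
\begin{enumerate}
\item $(1-\delta)m\le|P|\le m$ for all $P\in\mathcal P$;
\item $|\mathcal P|\le e^{(\gamma+\delta)m}$;
\item every fibre of $\pi$ is covered by at most $e^{\lambda m}$ sets, each of which is $(P,r)$-small for some $P\in\mathcal P$.
\end{enumerate}
\end{prop}

We need two lemmas about a single measure. The first one accounts for the form of $\Lambda_\gamma(\pi)$.

\begin{lemma}\label{convex}
Let $\Lambda_\gamma(\pi)<\lambda<\infty$, $\mu\in\mathcal M(X,G)$, $\rho,\delta>0$ and $k\in\N$. There are finitely many $k$-invariant sets $T_i$, not necessarily distinct, and real numbers $b_i\ge1$ $(i\in I)$ such that, with $w=\sum_{i\in I}|T_i|$,
\[
\prod_{i\in I}b_i<e^{\lambda w}
\qquad\text{and}\qquad
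\prod_{i\in I}\mu\{p_{T_i,\rho}\ge1/b_i\}>e^{-(\gamma+\delta)w}.
\]
\end{lemma}

\begin{proof}
Fix $\lambda'\in(\Lambda_\gamma(\pi),\lambda)$. If $\gamma=\infty$, some $k$-invariant $T$ has $\|p_{T,\rho}\|_{L^\infty(\mu)}>e^{-\lambda'|T|}$. This single set, with $b=e^{\lambda'|T|}$, suffices.

Let $\gamma<\infty$. Denote by $S$ the set of $(s,u)\in[0,\infty)^2$ for which some $k$-invariant $T$ satisfies
\[
\mu\{p_{T,\rho}\ge e^{-s|T|}\}\ge e^{-u|T|}.
\]
It is non-empty because $p_{T,\rho}>0$ almost everywhere. We claim that its convex hull meets $(-\infty,\lambda)\times(-\infty,\gamma+\delta)$.

Suppose not. By the separation theorem there are $\alpha,\beta\ge0$, not both zero, such that
\[
\alpha s+\beta u\ge\alpha\lambda+\beta(\gamma+\delta)>\alpha\lambda'+\beta\gamma
\qquad\text{for all }(s,u)\in S.
\]
Since $s,u\ge0$, the inequality $\alpha s+\beta u\ge\alpha\lambda'+\beta\gamma$ remains true on $S$ after we increase $\alpha$ and $\beta$ slightly. Hence there is $t\in(0,\infty)$ with $ts+u\ge c:=t\lambda'+\gamma$ on $S$. This says that
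$\mu\{p_{T,\rho}^t\ge v\}\le e^{-c|T|}/v$ for every $k$-invariant $T$ and every $v\in(0,1]$. Therefore
\[
\int p_{T,\rho}^t\,d\mu\le\int_0^1\min\{1,e^{-c|T|}/v\}\,dv=(1+c|T|)e^{-c|T|}.
\]
So $h_{1+t}(\pi)\ge\lambda'+\gamma/t$, which contradicts $\lambda'>\Lambda_\gamma(\pi)$. This proves the claim.

Thus there are finitely many $(s_i,u_i)\in S$, witnessed by sets $T_i$, and positive rationals $\omega_i$ with sum $1$, such that $\sum\omega_is_i<\lambda$ and $\sum\omega_iu_i<\gamma+\delta$. Choose $w\in\N$ so that all the numbers $w\omega_i/|T_i|$ are integers. Take $w\omega_i/|T_i|$ copies of $T_i$, each with $b_i=e^{s_i|T_i|}$.
\end{proof}

The second lemma replaces these measurable level sets by data that are stable under perturbation of the measure.

\begin{lemma}\label{open}
Let $\mu\in\mathcal M(X,G)$, $T\in\mathfrak F_G$, $b\ge1$ and $\rho,\eta>0$. There are an open set $C\subset X$ and an upper semicontinuous function $\phi:Y\to[0,1]$ with finitely many values such that
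\[
\mu(C)>\mu\{p_{T,\rho}\ge1/b\}-\eta,\qquad\int\phi\circ\pi\,d\mu<\mu(C)+\eta,
\]
and, for every $y\in Y$, the set $C\cap\pi^{-1}(y)$ is covered by at most $b\phi(y)$ sets that are $(T,12\rho)$-small.
\end{lemma}

\begin{proof}
Fix a finite $\rho$-dense subset $D$ of $(X,d_T)$ and an ordering of its subsets. For $y\in Y$, consider those subsets of $D$ whose balls $B^T_{2\rho}(z)$ are pairwise disjoint and each have $\mu_y$-measure at least $1/b$. Let $D_y$ be the first of them that is maximal under inclusion; it may be empty. The map $y\mapsto D_y$ is Borel, and $|D_y|\le b$.

Suppose that $p_{T,\rho}(x)\ge1/b$. Some ball $B^T_{2\rho}(z')$ with $z'\in D$ and $d_T(x,z')\le\rho$ contains $B^T_\rho(x)$. By maximality it meets $B^T_{2\rho}(z)$ for some $z\in D_{\pi(x)}$. Hence $d_T(x,z)\le5\rho$.

By inner regularity there are disjoint compact sets $Y_1,\dots,Y_v$, whose union has $\pi_*\mu$-measure greater than $1-\eta$, such that $D_y$ has a constant value $D^{(l)}$ on $Y_l$. Choose open sets $O_l\supset Y_l$ with disjoint closures, and put
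\[
C=\bigcup_{l=1}^v\ \bigcup_{z\in D^{(l)}}\{x\in\pi^{-1}(O_l):d_T(x,z)<6\rho\},
\qquad
\phi=\sum_{l=1}^v\frac{|D^{(l)}|}b\,\mathbf 1_{\overline{O_l}}.
\]
The covering property is clear, and the first inequality follows from the preceding paragraph. For almost every $y\in\bigcup_lY_l$, disjointness of the balls gives $\phi(y)\le\mu_y(C)$. Since $\phi\le1$ elsewhere, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
\emph{Step 1: a neighbourhood of each invariant measure.}
Let $\mu\in\mathcal M(X,G)$ and $\rho=r/12$. Take $T_i,b_i$ $(i\in I)$ and $w$ from Lemma \ref{convex}. Apply Lemma \ref{open} to each pair $(T_i,b_i)$ to obtain $C_i$ and $\phi_i$. Put
\[
a_i=\mu(C_i)-\eta,\qquad a=\prod_ia_i,\qquad b=\prod_ib_i,\qquad\kappa=\prod_i\Bigl(1+\frac{2\eta}{a_i}\Bigr).
\]
As $a_i>\mu\{p_{T_i,\rho}\ge1/b_i\}-2\eta$, we may take $\eta$ so small that all $a_i$ are positive and
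\begin{equation}\label{strict}
1\ge a>e^{-(\gamma+\delta)w},\qquad1\le\kappa b<e^{\lambda w}.
\end{equation}
Let $W$ be the set of Borel probability measures $\mu'$ on $X$ such that
\begin{equation}\label{nbhd}
\mu'(C_i)>a_i\quad\text{and}\quad\int\phi_i\circ\pi\,d\mu'<a_i+2\eta\qquad\text{for all }i\in I.
\end{equation}
By semicontinuity, $W$ is a weak$^*$ open neighbourhood of $\mu$.

\smallskip
\emph{Step 2: the window.}
Finitely many of these neighbourhoods cover the compact set $\mathcal M(X,G)$. We fix them, together with their data; none of this depends on $m$. Write $\mu_{H,x}=\frac1{|H|}\sum_{g\in H}\delta_{gx}$. There is $k'$ such that $\mu_{H,x}$ lies in one of the chosen neighbourhoods for every $x\in X$ and every $k'$-invariant $H$. Otherwise, a limit of counterexamples would be an invariant measure outside their union.

For large $m$, a disjoint union of translates of one $k'$-invariant set gives a $k'$-invariant set $H$ with
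\[
m^3\le|H|\le2m^3.
\]
Then $X$ is the union of the finitely many sets $X_W=\{x:\mu_{H,x}\in W\}$.

\smallskip
\emph{Step 3: random placement.}
Fix one of the neighbourhoods $W$, with the data of Step 1, and put $j=\lfloor m/w\rfloor$. Let $\mathbf g=(g_{i,l})_{i\in I,\,1\le l\le j}$ be an array of independent uniform elements of $H$. Call $\mathbf g$ \emph{proper} if the sets $T_ig_{i,l}$ are pairwise disjoint. In that case
\[
P(\mathbf g)=\bigcup_{i,l}T_ig_{i,l}
\]
is $k$-invariant and has cardinality $jw\in(m-w,m]$. Say that $\mathbf g$ \emph{catches} $x$ if it is proper and $g_{i,l}x\in C_i$ for all $i,l$. For $y\in Y$ put $\Phi_{\mathbf g}(y)=\prod_{i,l}\phi_i(g_{i,l}y)\in[0,1]$.

Let $x\in X_W$ and $y=\pi(x)$, and reveal the entries of $\mathbf g$ one at a time. By \eqref{nbhd}, at least $a_i|H|$ values of $g_{i,l}$ send $x$ into $C_i$. At most $|T_i|m\le wm$ values make $T_ig_{i,l}$ meet the sets already placed. So, for large $m$,
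\[
\mathbb P(\mathbf g\text{ catches }x)\ge\prod_i\Bigl(a_i-\frac w{m^2}\Bigr)^j\ge\frac{a^j}2.
\]
By independence and \eqref{nbhd}, we also have $\mathbb E\,\Phi_{\mathbf g}(y)\le(\kappa a)^j$.

Take $L=\lceil m^4a^{-j}\rceil\le2m^4a^{-j}$ independent arrays $\mathbf g_1,\dots,\mathbf g_L$. The probability that none of them catches $x$ is at most $e^{-m^4/2}$. Since $e^v\le1+2v$ on $[0,1]$,
\[
\mathbb E\exp\sum_{n=1}^L\Phi_{\mathbf g_n}(y)\le\exp\bigl(2L(\kappa a)^j\bigr)\le\exp(4m^4\kappa^j).
\]
Hence the inequality
\begin{equation}\label{load}
\sum_{n=1}^L\Phi_{\mathbf g_n}(y)\le5m^4\kappa^j
\end{equation}
fails with probability at most $e^{-m^4}$.

These two bad events depend on $x$ only through the pattern
$(\mathbf 1_{C_i}(gx),\phi_i(g\pi(x)))_{i\in I,\,g\in H}$. There are at most $c^{2m^3}$ patterns, with $c$ independent of $m$. For large $m$ we can therefore fix the arrays so that \emph{every} $x\in X_W$ is caught by one of them and \eqref{load} holds for \emph{every} $y\in\pi(X_W)$. Let $\mathcal P_W$ consist of the sets $P(\mathbf g_n)$ with $\mathbf g_n$ proper.

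\smallskip
\emph{Step 4: counting.}
Let $y\in\pi(X_W)$. The points of $\pi^{-1}(y)$ caught by a proper array $\mathbf g$ form the set
\[
\bigcap_{i,l}g_{i,l}^{-1}\bigl(C_i\cap\pi^{-1}(g_{i,l}y)\bigr).
\]
By Lemma \ref{open}, it is covered by at most $b^j\Phi_{\mathbf g}(y)$ sets that are $(P(\mathbf g),r)$-small. By \eqref{load}, the set $X_W\cap\pi^{-1}(y)$ is thus covered by at most $5m^4(\kappa b)^{m/w}$ sets, each $(P,r)$-small for some $P\in\mathcal P_W$. Moreover, $|\mathcal P_W|\le2m^4a^{-m/w}$.

Put $\mathcal P=\bigcup_W\mathcal P_W$. The number of neighbourhoods does not depend on $m$, and the exponential bounds in \eqref{strict} are strict. Hence (1)--(3) hold for all large $m$.
\end{proof}

We now assemble these families into F\o lner sequences. Because of the limit in \eqref{reduce}, we treat countably many factor maps at once.

\begin{prop}\label{path}
Let $\pi^{(1)},\pi^{(2)},\dots$ be factor maps between $G$-actions, and put $\lambda_j=\Lambda_\gamma(\pi^{(j)})$.
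\begin{enumerate}
\item Some F\o lner sequence $\F$ with $\gamma(\F)\le\gamma$ satisfies $\hd(\pi^{(j)},\F)=\lambda_j$ for all $j$.
\item Suppose that all $\lambda_j$ are finite, and let $\F$ be any F\o lner sequence with $\gamma(\F)\le\gamma$. There are F\o lner sequences $\F^\theta$ $(0\le\theta<\infty)$ with $\gamma(\F^\theta)\le\gamma$, where $\F^0$ is a rearrangement of $\F$, such that $\psi_j(\theta)=(1+\theta)\hd(\pi^{(j)},\F^\theta)$ satisfies
\begin{equation}\label{lip}
\psi_j(\theta)\le\psi_j(\theta')\le\psi_j(\theta)+(\theta'-\theta)\lambda_j
\qquad\text{for all $j$ and all }\theta\le\theta'.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{lower}, maps with $\lambda_j=\infty$ impose no condition in (1). So we assume throughout that all $\lambda_j$ are finite. For each $k$, apply Proposition \ref{cover} to the maps $\pi^{(j)}$, $j\le k$, with $\lambda=\lambda_j+\frac1k$, $r=\frac1k$, $\delta=\frac1{2k}$ and a common large value $m=m_k\ge k$. The union $\mathcal P_k$ of the resulting families has the following properties.
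\begin{itemize}
\item[(a)] It has at most $e^{(\gamma+1/k)m_k}$ members. They are $k$-invariant, and their cardinalities lie in $[(1-\frac1k)m_k,m_k]$.
\item[(b)] For $j\le k$, each fibre of $\pi^{(j)}$ is covered by at most $e^{(\lambda_j+1/k)m_k}$ sets, each $(P,\frac1k)$-small for some $P\in\mathcal P_k$.
\end{itemize}

(1) Let $\F$ list the members of all the finite families $\mathcal P_k$ by non-decreasing cardinality. By (a) and Lemma \ref{growth}, it is a F\o lner sequence with $\gamma(\F)\le\gamma$. If $Z$ is a fibre of $\pi^{(j)}$, $r>0$ and $\lambda>\lambda_j$, then (b) gives
\[
M_\lambda(Z,r,\F)\le\lim_{k\to\infty}e^{(\lambda_j+1/k)m_k}\,e^{-\lambda(1-1/k)m_k}=0.
\]
So $\hd(\pi^{(j)},\F)\le\lambda_j$, and Proposition \ref{lower} gives equality.

(2) Choose $k(n)\to\infty$ so slowly that $m_{k(n)}/|F_n|\to0$. Let $U_n$ be the union of the members of $\mathcal P_{k(n)}$. Since $G$ is infinite, there are $g_{n,1},g_{n,2},\ldots\in G$ such that $F_n,U_ng_{n,1},U_ng_{n,2},\dots$ are pairwise disjoint. Put $q_n(\theta)=\lfloor\theta|F_n|/m_{k(n)}\rfloor$ and
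\[
\mathcal G_n^\theta=\Bigl\{F_n\cup\bigcup_{i=1}^{q_n(\theta)}P_ig_{n,i}:\ P_i\in\mathcal P_{k(n)}\Bigr\}.
\]
Let $\F^\theta$ list the members of all the $\mathcal G_n^\theta$ by non-decreasing cardinality. It is a F\o lner sequence, and the members of $\mathcal G_n^\theta$ have cardinality $(1+\theta+o(1))|F_n|$, uniformly. If $\gamma<c<\infty$, then (a) gives
\[
\sum_n\sum_{F\in\mathcal G_n^\theta}e^{-c|F|}\le\sum_ne^{(\gamma\theta-c(1+\theta)+o(1))|F_n|}\le\sum_ne^{-(c+o(1))|F_n|}<\infty.
\]
Hence $\gamma(\F^\theta)\le\gamma$, by Lemma \ref{growth}.

By the estimate on cardinalities, $(1+\theta)\hd(Z,\F^\theta)$ is obtained from the definition of $\hd$ by giving the weight $e^{-\lambda|F_n|}$ to sets that are $(F,r)$-small for some $F\in\mathcal G_n^\theta$. Every member of $\mathcal G_n^{\theta'}$ contains a member of $\mathcal G_n^\theta$. This gives the first inequality in \eqref{lip}.

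For the second, let $k(n)\ge\max\{j,1/r\}$ and $F\in\mathcal G_n^\theta$. Let $B$ be an $(F,r)$-small subset of the fibre of $\pi^{(j)}$ over $y$. For $q_n(\theta)<i\le q_n(\theta')$, apply (b) to the fibre over $g_{n,i}y$ and pull the cover back by $g_{n,i}$. The common refinement of these covers cuts $B$ into at most
\[
\exp\Bigl(\bigl(\lambda_j+\tfrac1{k(n)}\bigr)m_{k(n)}\bigl(q_n(\theta')-q_n(\theta)\bigr)\Bigr)
=\exp\Bigl(\bigl((\theta'-\theta)\lambda_j+o(1)\bigr)|F_n|\Bigr)
\]
pieces. Each piece is $(F',r)$-small for some $F'\in\mathcal G_n^{\theta'}$. Refining every member of a cover in this way raises the critical exponent by at most $(\theta'-\theta)\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fibre}]
(1) Delete from a tempered F\o lner sequence every term that repeats an earlier one. The sequence remains tempered, and dimensional entropies are unchanged. So part (1) of both theorems follows from Lemma \ref{tempered} and Theorem \ref{known}.

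For the remaining parts take $\pi^{(j)}=\pi_{1/j}$ in the case of Theorem \ref{main}, and $\pi^{(j)}=\pi$ in the case of Theorem \ref{fibre}. Put
\[
D(\F)=\lim_{j\to\infty}\hd(\pi^{(j)},\F),\qquad\Lambda=\lim_{j\to\infty}\Lambda_\gamma(\pi^{(j)}).
\]
By \eqref{reduce}, in both cases $\mathcal S_\gamma=\{D(\F):\gamma(\F)\le\gamma\}$, and $\Lambda$ is its asserted minimum.

(2) Proposition \ref{lower} gives $D(\F)\ge\Lambda$ whenever $\gamma(\F)\le\gamma$. Proposition \ref{path}(1) provides a sequence with equality.

(3) Let $\gamma(\F)\le\gamma$ and $D(\F)<\infty$. After discarding finitely many $j$, all $\Lambda_\gamma(\pi^{(j)})$ are finite, so Proposition \ref{path}(2) applies. Letting $j\to\infty$ in \eqref{lip}, we find that $\theta\mapsto D(\F^\theta)$ is finite and continuous. It equals $D(\F)$ at $\theta=0$, and
\[
\Lambda\le D(\F^\theta)\le\frac{D(\F)+\theta\Lambda}{1+\theta}\longrightarrow\Lambda\qquad(\theta\to\infty).
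\]
By the intermediate value theorem and (2), $[\Lambda,D(\F)]\subset\mathcal S_\gamma$.
\end{proof}

\section{Proof of Theorem \ref{realize}}\label{sec-real}

We first realize piecewise linear functions approximately by factor maps, and then place these factor maps at smaller and smaller scales.

The group acts on configurations by $(gx)_f=x_{fg}$. We identify $\{0,1\}^G$ with the subsets of $G$, so that $gy=yg^{-1}$. Fix weights $\xi_g\in(0,1]$ that tend to $0$ at infinity, with $\xi_{e_G}=1$. Configurations over a compact metric alphabet carry the metric $d(x,x')=\sup_g\xi_g\operatorname{dist}(x_g,x_g')$.

Given a subshift $Y\subset\{0,1\}^G$ and an integer $Q\ge2$, consider the factor map
\begin{equation}\label{ext}
\pi:\{x\in\{0,1,\dots,Q\}^G:\operatorname{supp}x\in Y\}\to Y,\qquad\pi(x)=\operatorname{supp}x=\{g:x_g\ne0\}.
\end{equation}
Write $\ell(A)=|A|\log Q$. The fibre over $y$ has exactly $e^{\ell(y\cap F)}$ patterns on $F$. For small $r$, the ball $B^F_r(x)$ is a cylinder on $KF$, where the finite set $K\ni e_G$ depends only on $r$. A probability vector $(p_i)$ of length $N$ satisfies $\sum p_i^{1+t}\ge N^{-t}$ and $\max p_i\ge1/N$, with equality for the uniform vector. So among the invariant measures over a given $\nu\in\mathcal M(Y,G)$, the one with independent uniform non-zero symbols minimizes all the norms $\|p_{F,r}\|_{L^t}$. Since $|KF\setminus F|=o(|F|)$, we obtain
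\begin{equation}\label{compute}
\begin{aligned}
\htop(G,X|\pi)&=\lim_F\max_{y\in Y}\frac{\ell(y\cap F)}{|F|},\\
h_{1+t}(\pi)&=\sup_{\nu\in\mathcal M(Y,G)}\liminf_F-\frac1{|F|}\log\bigl\|e^{-\ell(y\cap F)}\bigr\|_{L^t(\nu)},
\end{aligned}
\end{equation}
where $X$ is the domain of $\pi$.

For $0\le h<\infty$ define functions on $[0,\infty]$ by
\[
\varphi_{h,\beta}(\gamma)=h\max\{0,1-\gamma/\beta\}\quad(0<\beta<\infty),\qquad\varphi_{h,0}\equiv0,\qquad\varphi_{h,\infty}\equiv h.
\]

\begin{prop}\label{block}
For $0\le h<\infty$, $\beta\in[0,\infty]$ and $\eta>0$, there is a factor map $\pi:X\to Y$ of the form \eqref{ext} such that
\[
|\htop(G,X|\pi)-h|\le2\eta\quad\text{and}\quad|\Lambda_\gamma(\pi)-\varphi_{h,\beta}(\gamma)|\le2\eta\quad\text{for all }\gamma\in[0,\infty].
\]
\end{prop}

\begin{proof}
For $h=0$ take $Y=\{\emptyset\}$. Otherwise we may assume $\eta<h$, and we choose $Q$ with $\log Q>h$. Take a partition from Lemma \ref{partition} with large cells, and select $\lfloor(h-\eta/2)|R|/\log Q\rfloor$ points in each cell $R$. This gives a set $S\subset G$ and $k_0\in\N$ such that
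\begin{equation}\label{density}
(h-\eta)|F|\le\ell(S\cap F)\le h|F|\qquad\text{for all $k_0$-invariant }F.
\end{equation}
If $\beta=\infty$, let $Y$ be the orbit closure of $S$. Every $y\in Y$ satisfies \eqref{density} in place of $S$, and the assertion follows from \eqref{compute}.

Let $\beta<\infty$ and $\tau=\beta/h$. Put $\eta'=\tau\eta$ if $\beta>0$, and $\eta'=\eta/\log Q$ if $\beta=0$. For $i\ge1$ choose a $(k_0+i)$-invariant set $T_i$ with $|T_i|\ge i^2$, and set
\[
n_i=\bigl\lceil2^i|T_i|e^{\beta|T_i|}/\eta'\bigr\rceil,\qquad\text{so that}\qquad\frac{\log n_i}{|T_i|}\to\beta.
\]
Let $\mathcal R_i$ be the partition given by Lemma \ref{partition} for $n_i$. For a sequence $C=(C_i)$ in which $C_i$ contains exactly one point of each cell of $\mathcal R_i$, put
\[
y(C)=S\setminus\bigcup_{i\ge1}T_iC_i.
\]
Let $Y$ be the smallest subshift containing all the sets $y(C)$.

\smallskip
\emph{Upper bounds.} Every $y\in Y$ satisfies $\ell(y\cap F)\le h|F|$ for $k_0$-invariant $F$. Hence both quantities in \eqref{compute} are at most $h$.

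The set $O_i=\{y\in Y:y\cap T_i=\emptyset\}$ is clopen, and $c\,y(C)\in O_i$ for every $c\in C_i$. Every sufficiently invariant $F$ contains at least $|F|/(3n_i)$ cells of $\mathcal R_i$. Therefore
\[
\frac1{|F|}\sum_{g\in F}\mathbf 1_{O_i}(gy)\ge\frac1{3n_i}
\]
for all $y=y(C)$. The same is true for all right translates of $F$, so the inequality holds for every $y\in Y$. Integrating, we get $\nu(O_i)\ge1/(3n_i)$ for every $\nu\in\mathcal M(Y,G)$. Taking $F=T_i$ in \eqref{compute} gives $h_\infty(\pi)=0$ and $h_{1+t}(\pi)\le\beta/t$. Thus $\Lambda_\infty(\pi)=0$, and for finite $\gamma$,
\[
0\le\Lambda_\gamma(\pi)\le\sup_{t>0}\bigl(\min\{h,\beta/t\}-\gamma/t\bigr)=\varphi_{h,\beta}(\gamma).
\]

\smallskip
\emph{Lower bounds.} Choose the points of all the $C_i$ independently and uniformly in their cells. Let $F$ be $k_0$-invariant.

If $\beta=0$, then $\mathbb E|F\cap\bigcup_iT_iC_i|\le|F|\sum_i|T_i|/n_i\le\eta'|F|$. So some $C$ has $\ell(y(C)\cap F)\ge(h-2\eta)|F|$. Hence $\htop(G,X|\pi)\ge h-2\eta$, which is all that remained in this case.

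Let $\beta>0$. By \eqref{density} we have $\tau\ell(S\cap T_ic)\le\beta|T_i|$ for all $c\in G$. Therefore
\[
\tau\ell(y(C)\cap F)\ge\tau(h-\eta)|F|-\sum_i\beta|T_i|\,|C_i\cap T_i^{-1}F|.
\]
By independence and the choice of $n_i$,
\begin{align*}
\mathbb E\,e^{-\tau\ell(y(C)\cap F)}
&\le e^{-\tau(h-\eta)|F|}\prod_i\prod_{R\in\mathcal R_i}\Bigl(1+\frac{|R\cap T_i^{-1}F|}{n_i}e^{\beta|T_i|}\Bigr)\\
&\le e^{-\tau(h-\eta)|F|}\exp\sum_i\frac{|T_i||F|e^{\beta|T_i|}}{n_i}\le e^{-\tau(h-2\eta)|F|}.
\end{align*}
This bound holds for all right translates of $F$, so it holds for all translates of the law of $y(C)$. It passes to any weak$^*$ limit $\nu\in\mathcal M(Y,G)$ of their F\o lner averages. By \eqref{compute}, $h_{1+\tau}(\pi)\ge h-2\eta$. Hence $\Lambda_\gamma(\pi)\ge h(1-\gamma/\beta)-2\eta$ for finite $\gamma$. Finally, Theorem \ref{fibre} gives $\htop(G,X|\pi)\ge\Lambda_0(\pi)\ge h-2\eta$.
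\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Assume (1). By Theorem \ref{main}, $\varphi$ is non-increasing and bounded by $b$. On $[0,\infty)$ it is a pointwise limit of suprema of affine functions, so it is convex.

Assume (2). Choose a sequence of pairs $(h_j,\beta_j)$ that lists
\begin{itemize}
\item the pairs $(b,0)$ and $(\varphi(\infty),\infty)$, each infinitely often;
\item every pair $(h,\beta)$ of positive rationals with $\varphi_{h,\beta}\le\varphi$, each infinitely often;
\item in addition, the pairs $(\varphi(0),1/i)$ for $i\in\N$, once each.
\end{itemize}
We claim that
\begin{equation}\label{envelope}
\limsup_{j\to\infty}h_j=b\qquad\text{and}\qquad\limsup_{j\to\infty}\varphi_{h_j,\beta_j}(\gamma)=\varphi(\gamma)\quad\text{for all }\gamma\in[0,\infty].
\end{equation}
The first identity is clear, and so is the second for $\gamma=0$ and $\gamma=\infty$. For $0<\gamma<\infty$, the pairs of the third kind eventually contribute $0$, so the upper limit is at most $\varphi(\gamma)$. If $\varphi(\gamma)>0$, take a supporting line of $\varphi$ at $\gamma$ and decrease its intercept and its slope slightly to rational values. This produces pairs of the second kind with $\varphi_{h,\beta}(\gamma)$ arbitrarily close to $\varphi(\gamma)$, and proves the claim.

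Let $\pi^{(j)}:X_j\to Y_j$, with alphabet $\{0,\dots,Q_j\}$, be given by Proposition \ref{block} for $(h_j,\beta_j)$ and $\eta=1/j$. Place its letters in $\mathbb R^2$, with the maximum norm, by
\[
0\mapsto\Bigl(0,\frac1j\Bigr),\qquad i\mapsto\Bigl(1+\frac i{jQ_j},\frac1j\Bigr)\quad(1\le i\le Q_j).
\]
Put $X_\infty=\{(0,0),(1,0)\}^G$ and $X=X_\infty\cup\bigcup_jX_j$. This is a closed invariant set of configurations over a countable compact alphabet, so it is zero-dimensional. Its stable sets are $\Gamma_\varepsilon(x)=\{x'\in X:\sup_g|x_g-x_g'|\le\varepsilon\}$.

If $\varepsilon<\frac12$, such a set meets $X_\infty$ in at most one point, and it meets each $X_j$ inside a single fibre of $\pi^{(j)}$. Given $J$, for all sufficiently small $\varepsilon$ it meets each of $X_1,\dots,X_J$ in at most one point. Conversely, for $j\ge1/\varepsilon$ every fibre of $\pi^{(j)}$ lies in an $\varepsilon$-stable set. By countable stability,
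\[
\hd^*(X,\F)=\limsup_{j\to\infty}\hd(\pi^{(j)},\F)\qquad\text{for every F\o lner sequence }\F.
\]
Taking $\F$ tempered gives $h^*(X,G)=\limsup_j\htop(G,X_j|\pi^{(j)})$. Minimizing over $\gamma(\F)\le\gamma$, by Theorem \ref{main}(2) and Propositions \ref{lower} and \ref{path}(1), gives $\Lambda_\gamma^*(X,G)=\limsup_j\Lambda_\gamma(\pi^{(j)})$. Now (1) follows from Proposition \ref{block} and \eqref{envelope}.
\end{proof}

\begin{remark}\label{infinite}
Take $\pi$ and $Y$ from Proposition \ref{block} with $h=1$, $\beta=0$ and $\eta=\frac14$. Write $\underline d_\F(y)=\liminf_n|y\cap F_n|/|F_n|$. Counting patterns and applying Lemma \ref{mass} gives $\hd(\pi^{-1}(y),\F)=\underline d_\F(y)\log Q$. By Theorem \ref{fibre}, $\sup_y\underline d_\F(y)$ is zero for some $\F$ and positive for another, both with $\gamma(\F)=0$.

Now let $X=\{(y,z)\in Y\times[0,1]^G:z_g=0\text{ for }g\notin y\}$. For $\varepsilon<1$, an $\varepsilon$-stable set is a product over $g\in y$ of intervals of length at least $\varepsilon$. The same argument, with normalized Lebesgue measure on each interval, shows that its dimensional entropy is $0$ if $\underline d_\F(y)=0$ and $\infty$ otherwise. So this action has $\mathcal S_\gamma=\{0,\infty\}$ for every $\gamma$.
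\end{remark}

\section{Proof of Theorem \ref{surface}}\label{sec-surf}

Let $f$ be the diffeomorphism. We write $d_n$ and $B^n_r$ for $d_F$ and $B_r^F$ when $F=\{0,\dots,n-1\}$. We use three classical results.
\begin{itemize}
\item \emph{The conditional variational principle} \cite{LW,DS}. For a factor map $\pi$ between $\Z$-actions of finite topological entropy, the relative topological entropy is the supremum of $h_\mu-h_{\pi_*\mu}$ over invariant measures $\mu$. By ergodic decomposition, ergodic measures suffice.
\item \emph{The Brin--Katok formula} \cite{BK}. If $\mu$ is ergodic with finite entropy, then for almost every $z$ both the lower and the upper limit of $-\frac1n\log\mu(B_r^n(z))$ increase to $h_\mu$ as $r\searrow0$.
\item \emph{Katok's shadowing lemma} (\cite{Kat,KM}, \cite[Chapter 5]{Pol}). Let $\nu'$ be an ergodic measure of $f$ with positive entropy; it is hyperbolic by Ruelle's inequality. There is a set $\Omega$ with $\nu'(\Omega)>0$ such that for each $\rho>0$ there is $\rho'>0$ with the following property. If $n\ge1$, and if $x_i,f^nx_i\in\Omega$ and $d(f^nx_i,x_{i+1})<\rho'$ for all $i\in\Z$, then some $x\in X$ satisfies $d_n(f^{in}x,x_i)\le\rho$ for all $i\in\Z$.
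\end{itemize}

\begin{proof}[Proof of Theorem \ref{surface}]
By Theorem \ref{known}, it suffices to show that for $0<a<h^*(X,\Z)$ and $\varepsilon>0$, some $4\varepsilon$-stable set has dimensional entropy at least $a$ along every F\o lner sequence.

By \eqref{reduce} and Theorem \ref{known}, $\htop(\Z,Z_\varepsilon|\pi_\varepsilon)\ge h^*(X,\Z)$. All entropies here are finite because $f$ is Lipschitz. So there are $\eta>0$ and an ergodic measure $\mu$ for $\hat f=f\times f$ on $Z_\varepsilon$, with marginals $\nu$ and $\nu'$, such that $h_\mu-h_\nu>a+3\eta$. Since $h_{\nu'}\ge h_\mu-h_\nu>0$, the shadowing lemma provides a set $\Omega$.

By the Brin--Katok formula there are $r\in(0,\varepsilon)$, $n_0\in\N$ and a set $E\subset Z_\varepsilon\cap(X\times\Omega)$ with $\mu(E)>0$ such that
\[
\mu(B_r^n(z))\le e^{-n(h_\mu-\eta)},\qquad\nu(B^n_{r/4}(\pi_\varepsilon(z)))\ge e^{-n(h_\nu+\eta)}\qquad(z\in E,\ n\ge n_0).
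\]
Let $\rho'$ correspond to $\rho=r/4$. Shrinking $E$, we may assume that its second projection has diameter less than $\rho'$.

By ergodicity, $\mu(E\cap\hat f^{-n}E)\ge\frac12\mu(E)^2$ for infinitely many $n\ge n_0$. For such $n$, a maximal subset of $E\cap\hat f^{-n}E$ with mutual $d_n$-distances greater than $r$ has at least $\frac12\mu(E)^2e^{n(h_\mu-\eta)}$ points. Similarly, a maximal subset of $\pi_\varepsilon(E)$ with mutual distances greater than $r/2$ has at most $e^{n(h_\nu+\eta)}$ points, and the $d_n$-balls of radius $r/2$ around them cover $\pi_\varepsilon(E)$. If $n$ is large, at least $e^{(a+\eta)n}$ points of the first set therefore have their first coordinates in one of these balls. Their second coordinates form a set $A$ with $|A|\ge e^{(a+\eta)n}$ and
\[
r<d_n(u,u')\le r+2\varepsilon\qquad\text{for distinct }u,u'\in A.
\]
Moreover, $A\cup f^nA$ is contained in $\Omega$ and has diameter less than $\rho'$.

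For each $u=(u_i)\in A^\Z$ choose $x_u$ with $d_n(f^{in}x_u,u_i)\le r/4$ for all $i$. The orbits of any two points $x_u$ stay within $2\varepsilon+\frac32r\le4\varepsilon$ of each other. So $Z=\{x_u:u\in A^\Z\}$ lies in one $4\varepsilon$-stable set. Let $\omega(B)$ be the outer measure of $\{u:x_u\in B\}$ for the uniform Bernoulli measure on $A^\Z$.

Let $\F=\{F_m\}_{m\in\N}$ be any F\o lner sequence. If $d_{F_m}(x_u,x_{u'})\le r/2$, then $d_n(u_i,u_i')\le r$, and hence $u_i=u_i'$, for every $i$ with $\{in,\dots,in+n-1\}\subset F_m$. By the F\o lner property there are $(1-o(1))|F_m|/n$ such indices as $m\to\infty$. So for large $m$, every $(F_m,r/2)$-small set $B$ satisfies $\omega(B)\le e^{-a|F_m|}$. Lemma \ref{mass} gives $\hd(Z,\F)\ge a$.
\end{proof}

\end{document}
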